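\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{Lifetime of the Linearly Stable Kinks in Field Theory Models for Tachyon Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The potentials $\phi^2(-\ln\phi)^n$ with odd $n\ge3$ are unbounded below, yet Jatkar and Vathsan found that they support kinks with no tachyonic fluctuation. We determine the fate of these kinks under the full field equation. Every compactly supported perturbation that touches the kink, whatever its size and sign, blows up in at least one time direction. A small smooth perturbation of size $\ep$, orthogonal to the Goldstone mode, leaves the kink intact for a long time. We prove that this lifetime is asymptotic to $\tau_n(\ep^{n-1}\int F^{n-1})^{-(n-2)/n}$, where $F$ is the radiation profile of the linear fluctuation and $\tau_n$ depends only on $n$.
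\end{abstract}

\section{Introduction}

Scalar field theories with two derivatives reproduce several features of tachyon condensation. In the models of Zwiebach \cite{Z} and of Minahan and Zwiebach \cite{MZ}, the unstable brane is a lump with one tachyonic mode. Jatkar and Vathsan \cite{JV} generalized the logarithmic potential of \cite{MZ} to
\be
V(\phi)=Aq^n\phi^2(-\ln\phi)^n,\qquad n=3,5,7,\dots \label{pot}
\ee
They found a kink joining the local minimum $\phi=0$ to the inflection point $\phi=1$. Its fluctuation spectrum is nonnegative, and they concluded that it is stable.

That spectrum has no gap, and the tail of the kink lies arbitrarily close to values of the field where $V<0$. Linear analysis therefore cannot settle the dynamics. The nonlinear theory of kinks includes orbital stability \cite{HPW} and asymptotic stability under spectral conditions \cite{KMMV,CLY}, but it concerns kinks between nondegenerate minima. We know of no earlier nonlinear result for (\ref{pot}).

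The closest results concern small perturbations of the zero solution of $u_{tt}-u_{xx}=|u|^p$. Kato \cite{Kato} proved blow-up, following John's work in three dimensions \cite{John}. For initial velocity of mean zero, Zhou \cite{Zhou} bounded the lifespan above and below by multiples of $\ep^{-p(p-1)/(p+1)}$; see the survey \cite{Tak}. For $p=2$, Lindblad \cite{Lin} obtained limits of rescaled lifespans in low dimensions. We borrow from him the idea of a limiting problem with a source on the light cone. Small solutions in a fixed inverse-square potential are studied in \cite{DFW}. Our background is instead a large solution, with a zero mode, a power-law tail, and a vacuum at which $V'$ is not Lipschitz.

Does the kink survive any perturbation at all? If it decays, how long does it live? We will see that no compactly supported perturbation that touches it gives a solution for all $t\in\mathbb R$. For a fixed smooth profile orthogonal to the Goldstone mode, with amplitude $\ep\to0$, the blow-up time satisfies
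\be
T_\ep=(\tau_n+o(1))\Big(\ep^{\,n-1}\int_{\mathbb R}F(s)^{n-1}ds\Big)^{-(n-2)/n} \label{main}
\ee
in units where $nAq^n=1$. Here $\ep F(t-x)$ is the wave emitted in the linear theory. Up to any fixed fraction of $T_\ep$ less than one, the field stays uniformly close to a translate of the kink. Thus the linear stability of \cite{JV} extends to nonlinear stability, for a time which we determine sharply.

Section 2 reviews the kink. Section 3 treats perturbations of arbitrary size, and section 4 proves (\ref{main}).

\section{Review of the Jatkar--Vathsan Kink}

We scale the coordinates so that $Aq^n=1/n$, and extend $V$ evenly to $\phi<0$. Put
\[
m=n-1,\qquad a=\frac2{n-2},\qquad \alpha^{n-2}=a(a+1),\qquad r=t+x,\qquad s=t-x .
\]
Note that $m$ is even. With $\Box=\partial_t^2-\partial_x^2=4\partial_r\partial_s$, the field equation is
\be
\Box\phi=-V'(\phi)=:g(\phi-1). \label{eom}
\ee
For $\phi>0$ the right side equals $\phi(\ln\phi)^m(1+\frac2n\ln\phi)$. Hence $g(\psi)=\psi^m+O(\psi^{m+1})$ near zero, $g\ge0$ for $\psi\ge-\frac34$, and $g$ increases for $\psi\ge0$.

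The kink of \cite{JV} is $H(x)=\exp(-\alpha x^{-a})$ for $x>0$. Continued by zero to $x\le0$, it is a smooth static solution on the line. Its tail is
\[
H-1=\psi_0+O(x^{-2a}),\qquad \psi_0=-\alpha x^{-a},\qquad \Box\psi_0=\psi_0^m .
\]
Let $W=\sqrt{2V}$ on $[0,1]$ and $W=0$ elsewhere, and let $\cW(\phi)=\int_0^\phi W$. Then $H'=W(H)$. The derivative $W'$ is bounded below, and it is bounded outside any neighbourhood of $\phi=0$.

Fluctuations on $x>0$ are governed by the supersymmetric operator
\be
\cL=-\partial_x^2+U=D^\dagger D,\qquad D=\partial_x-H''/H',\qquad U=V''(H).
\ee
Its zero mode is $H'$. For $x\ge1$,
\be
U=U_0+O(x^{-2-a}),\qquad U_0=\ell(\ell+1)x^{-2},\qquad \ell=a+1. \label{U}
\ee
Near zero $U$ grows like a positive multiple of $x^{-2-2a}$. So $\cL$ is essentially self-adjoint on $C_c^\infty(0,\infty)$.

By a solution of (\ref{eom}) we mean a $C^1$ weak solution. We always assume that $\phi-H$ and $\phi_t$ are initially supported in $|x|<R_0$, with $R_0$ so large that $H(R_0)>\frac12$. D'Alembert's formula and Schauder's theorem give local solutions, which can be continued as long as $\phi$ is bounded. Energy and momentum are conserved. Also $\phi=H$ for $|x|\ge R_0+|t|$, by Lipschitz uniqueness on the right and by the local energy inequality on the left. Since $V'$ is not Lipschitz at zero, we do not assume uniqueness. Our results hold for every maximal solution.

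\section{Perturbations of Arbitrary Size}

The aim of this section is the following statement.

\medskip\noindent
{\it If a solution exists for all $t\ge0$, then $\phi=H$ wherever $t\ge0$, $x\ge0$ and $t+x\ge R_0$. If it exists for all $t\in\mathbb R$, then $\phi=H$ for all $x\ge0$ and all $t$.}
\medskip

Thus a perturbation which is not identically zero on $x\ge0$ blows up in at least one time direction. If it is released from rest, it blows up in the future, because a global forward solution could be extended evenly in time.

\subsection{A criterion for blow-up}

Let $G$ be nondecreasing, with $G(u)\ge c\min\{u^m,u\ln^3(e+u)\}$ for $u\ge0$. Both $cu^m$ and $g/4$ qualify. Let $0<\Lambda\le1$, and let $\Sigma\subset\mathbb R$ be bounded and measurable. For a bounded function $u\ge\Lambda$ on $[0,h]\times\Sigma$,
\be
u(r,s)\ge\int_0^r\!\int_{\Sigma\cap(-\infty,s]}G(u)
\quad\Longrightarrow\quad h|\Sigma|\le C\Lambda^{1-m}. \label{doubling}
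\ee
To see this, put $\Lambda_k=2^k\Lambda$, $\theta_0=0$ and
\[
\theta_{k+1}=\theta_k+\big(\Lambda_{k+1}/(h|\Sigma|G(\Lambda_k))\big)^{1/2}.
\]
By induction, $u\ge\Lambda_k$ wherever $r\ge\theta_kh$ and $|\Sigma\cap(-\infty,s]|\ge\theta_k|\Sigma|$. Boundedness forces $\lim\theta_k\ge1$. Since $\sum_k(\Lambda_{k+1}/G(\Lambda_k))^{1/2}\le C\Lambda^{(1-m)/2}$, this proves (\ref{doubling}).

Now let $\phi$ exist on $[0,T)$, and suppose that
\be
\phi\ge\tfrac12\quad\hbox{on }[0,t_0]\times[x_1,\infty),\qquad x_1\ge R_0. \label{half}
\ee
In the region $t_0\le t<T$, $s\le t_0-x_1$, integration along incoming rays gives
\be
\phi_r(r,s)=\tfrac12H'(r)+\tfrac14\int_{-r}^s g(\phi-1)\,ds'. \label{mono}
\ee
This is positive as long as $\phi\ge\frac14$ in the region. By continuity, $\phi$ increases along outgoing rays and stays at least $\frac12$ throughout the region.

Let $I\subset[x_1,\infty)$ be an interval of length $h<T-t_0$. Take the outgoing rays from those points of $\{t_0\}\times I$ where $\phi\ge1+\Lambda$. On these rays, for $0\le r-t_0-\sup I\le h$, equation (\ref{mono}) lets us apply (\ref{doubling}) to $\phi-1$. The result is
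\be
\big|\{x\in I:\phi(t_0,x)\ge1+\Lambda\}\big|\le Ch^{-1}\Lambda^{1-m},\qquad 0<\Lambda\le1, \label{crit}
\ee
with $C$ depending only on $n$.

\subsection{Global solutions coincide with the kink}

Let $\phi$ exist for all $t\ge0$. Let $s_*\ge-R_0$ be the largest number such that $\phi=H$ on $\{t\ge0,\ x\ge0,\ r\ge R_0,\ s\le s_*\}$, and suppose it is finite. For large $t_0$ and then small $\delta>0$, condition (\ref{half}) holds with $x_1=t_0-s_*-\delta$. By the preceding argument it persists when $t_0$ and $x_1$ are increased by the same amount.

Let $h\to\infty$ in (\ref{crit}). We find that $u=1-\phi$ lies in $[0,\frac12]$ on the strip
\[
r\ge r_0:=2t_0-s_*,\qquad s_*\le s\le s_*+\delta .
\]
There $u$ decreases in $r$ and $g(-u)\ge cu^m$. Integrating (\ref{eom}) over the strip shows that $g(-u)$ is integrable and that $\lim_{r\to\infty}u$ is continuous in $s$. This limit must then be zero, and
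\be
u(r,s)=u(r,s_*)+\tfrac14\int_r^\infty\!\int_{s_*}^s g(-u). \label{volt}
\ee

In particular $u$ is positive and increases in $s$. For $s_1\le s_*+\delta/2$, apply (\ref{doubling}) on $[r_0,r_1]\times[s_1,s_*+\delta]$, with $r$ reversed and $\Lambda=u(r_1,s_1)$. This gives $u(r_1,s_1)\le Cr_1^{-a/2}$. The function $1-H$ obeys the same bound and the same equation (\ref{volt}). Between these two functions $|g'|\le C/r$. Hence $d(s)=\sup_{r\ge r_0}r^{a/2}|\phi-H|$ is bounded and satisfies $d(s)\le C\int_{s_*}^sd$. It therefore vanishes for $s\le s_*+\delta/2$.

Next take a point with $R_0\le r_1<r_0$, $s_*<s_1\le s_*+\delta/2$ and $x>0$. On the rectangle $[r_1,r_0]\times[s_*,s_1]$ the kink is bounded away from zero, so $|V'(\phi)-V'(H)|\le C|\phi-H|$. We have $\phi=H$ on the sides $r=r_0$ and $s=s_*$, and Gronwall's inequality gives $\phi=H$ on the rectangle. This contradicts the choice of $s_*$ and proves the first assertion.

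If $\phi$ exists for all real $t$, we also apply the first assertion backwards in time. Only the triangle $0\le x<R_0-|t|$ remains. The same Gronwall argument, started from its two null sides, gives $\phi=H$ there.

\section{The Lifetime of the Kink}

Fix $f_0,f_1\in C_c^\infty(0,R_0)$, not both zero, with $\int H'f_0=\int H'f_1=0$. Let $v$ solve $v_{tt}+\cL v=0$ with data $(f_0,f_1)$. Let $\phi$ be any maximal solution with data $(H+\ep f_0,\ep f_1)$, and let $T_\ep$ be its forward lifespan. Put
\[
L=\ep^{-(n-1)(n-2)/n},\qquad \nu=a-1/m>0,\qquad\hbox{so that } L^\nu=1/\ep .
\]
We will prove the following.

\medskip\noindent
{\it The limit $F(s)=\lim_{x\to\infty}v(s+x,x)$ exists, and $\mu=\int F^m$ is finite and positive. There is a constant $\tau_n\in(0,\infty)$, depending only on $n$, such that
\[
T_\ep/L\longrightarrow\tau_*:=\tau_n\,\mu^{-(n-2)/n}\qquad(\ep\to0^+).
\]
For each $\tau<\tau_*$ there is a path $\xi(t)$, with $\dot\xi=O(\ep^2)$, such that $\phi(t,x)-H(x-\xi(t))\to0$ uniformly on $[0,\tau L]\times\mathbb R$.}
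\medskip

The emitted pulse acts as a source $\ep^mF^m\ge0$ and leaves a wake behind it. At times of order $L$ this wake overcomes the tail of the kink. We first study the wake, and then show that the core of the kink makes no further contribution to it.

We write $\|z(x)\|_q$ for the $L^q$ norm \emph{in time} at fixed $x$, over the region under discussion, and $\|z(x)\|_*$ for the norm of $L^2+L^m$. We also set
\[
\|z\|_X=\sup_{x\ge1}\|z(x)\|_m,\qquad \|z\|_Y=\sup_{x>0}\|z(x)\|_m .
\]
The smooth cutoff $\chi$ increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$.

\subsection{The wake}

Let $\cK$ be the retarded inverse of $\Box+U_0$ on $x>0$. By the Hankel transform and Macdonald's integral \cite[\S13.46]{Wat}, its kernel is
\[
K(t,x,y)=\sqrt{xy}\int_0^\infty\sin(\lambda t)J_{\ell+\frac12}(\lambda x)J_{\ell+\frac12}(\lambda y)\,d\lambda=\kappa(\zeta),
\qquad \zeta=\frac{x^2+y^2-t^2}{2xy}.
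\]
Here $\kappa=0$ for $\zeta>1$ and $\kappa=\frac12P_\ell(\zeta)$ for $|\zeta|<1$. For $\zeta<-1$ it is a constant multiple of the Legendre function $Q_\ell(-\zeta)$. Thus $\kappa$ is at worst logarithmic at $-1$ and is $O(|\zeta|^{-\ell-1})$ at infinity. Since $|dt|=xy\,|d\zeta|/t$ and $t^2\ge(x^2+y^2)\min(1,1-\zeta)$,
\be
\int_0^\infty|K|^q\,dt\le C_q\min(x,y),\qquad 1\le q<\infty. \label{K1}
\ee
Young's inequality in time now gives, for $1\le k\le m$,
\be
\|\cK S\|_Y\le C\int y^{1-(k-1)/m}\|S(y)\|_{m/k}\,dy. \label{K2}
\ee
The nonlinearity about the tail is
\[
N_0(x,u)=(\psi_0+u)^m-\psi_0^m-m\psi_0^{m-1}u=\sum_{k=2}^mc_kx^{-a(m-k)}u^k,\qquad c_m=1 .
\]
For its terms, (\ref{K2}) and H\"older's inequality yield
\be
\big\|\cK[x^{-a(m-k)}u_1\cdots u_k]\big\|_Y\le C\int y^{(k-1)\nu-1}dy\ \prod_i\|u_i\|_Y. \label{K3}
\ee
The integral runs over the support of the source. If source and observation lie in one time interval of length $h$, then for each $x$ only $|y-x|\le h$ contributes.

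For $\mu>0$ we define the wake $\Theta$, supported in $x\le t$, by
\be
\Theta=\cK\big[N_0(x,\Theta)+\mu\,\delta(t-x)\big]. \label{wake}
\ee
Changing variables from $y$ to $\zeta$, we find for $x<t$
\[
\cK[\delta(t-x)]=\frac{x(t^2-x^2)}2\int_{-\infty}^1\frac{\kappa(\zeta)\,d\zeta}{(t-x\zeta)^2}.
\]
This function is $O(x)$ and tends to $t/2$ as $x\to t$. Its gradient is bounded, apart from at most a logarithm at $x=t$. By (\ref{K1}) with $q=1$, equation (\ref{wake}) is a contraction on short time intervals in the norm $\sup|\Theta/x|$. Let $\tau_*\in(0,\infty]$ be its maximal existence time. The scaling $\Theta\mapsto\beta^a\Theta(\beta t,\beta x)$ multiplies $\mu$ by $\beta^{a+1}$. Hence $\tau_*=\tau_n\mu^{-(n-2)/n}$, where $\tau_n$ is by definition the value for $\mu=1$.

The source $N_0(x,\Theta)$ is bounded on compact time intervals, so $\Theta$ is continuous and has finite energy in $0<x<t$. The field $\Psi=\psi_0+\Theta$ solves $\Box\Psi=\Psi^m$ there, and $\Psi=\psi_0+\mu t/2$ on the front $x=t$.

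We need one more fact: \emph{if $\tau_*<\infty$, there is no constant $C$ with}
\be
\big|\{0<x<t:\Psi(t,x)>\Lambda\}\big|\le C\Lambda^{1-m}\quad\hbox{for all }\Lambda>0,\ t<\tau_*. \label{weak}
\ee
Suppose there is. Put $Q=-\frac1n(\Psi^n-\psi_0^n-n\psi_0^m\Theta)$. Convexity of $\Psi\mapsto(\Psi_-)^n$ gives $Q\ge-\frac1n(\Psi_+)^n$. The energy identity reads
\[
\frac d{dt}\int_0^t\Big(\tfrac12\Theta_t^2+\tfrac12\Theta_x^2+Q\Big)dx=\frac{\mu^2}8+Q\big|_{x=t}.
\]
With $\Lambda_*=\sup_x\Psi_+$, it follows from this and (\ref{weak}) that
\[
\int\Theta_x^2\le C+C\int(\Psi_+)^n\le C+C\Lambda_*^2 .
\]
If $\Lambda_*$ is large, (\ref{weak}) also shows that $\Psi$ falls to $\Lambda_*/2$ within a distance $C\Lambda_*^{1-m}$ to the right of its maximum. As $\psi_0$ increases, $\Theta$ falls at least as much, so $\int\Theta_x^2\ge c\Lambda_*^{m+1}$. Since $m+1>2$, both $\Lambda_*$ and $\int\Theta_x^2$ are bounded. Thus $|\Theta|\le C\sqrt x$ and $|N_0|\le Cx^{a-1}$. Now (\ref{K1}) gives $|\Theta|\le Cx$ up to $\tau_*$, and $\Theta$ can be continued. This is a contradiction.

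\subsection{Two estimates near the core}

The first estimate is a pointwise bound. Suppose that $z$ is bounded initially, that $\|z\|_X\le C$, and that $z_x=\beta+\gamma$. Suppose also that $z_t$ and $\beta$ are bounded in $L^2$ on unit $x$-intervals at each time, and that
\be
|\gamma|\le C_R|z|\quad(x\ge1/R),\qquad \gamma\,{\rm sgn}\,z\ge-C|z|\quad(x>0). \label{box}
\ee
Then $z$ is uniformly bounded, and uniformly H\"older continuous on $x\ge1/R$. Indeed, for $x\ge1$ the function $\int_x^{x+1}|z|$ is Lipschitz in time and bounded in $L^m$, hence bounded. This bounds $z_x$ in $L^1$ on unit intervals, then $z$, and then $z_x$ in $L^2$ on unit intervals. For $x<1$ we integrate $-|z|_x\le|\beta|+C|z|$ leftwards from $1$. The local $L^2$ bounds on $z_t$ and $z_x$ give the H\"older continuity.

The second estimate is uniform in the length of the time interval. Let $(\partial_t^2+\cL)z_j=S_j$ on $I_j\times(0,R_j)$, where $2\le|I_j|<\infty$ and $R_j\to\infty$. Assume the following for each $R>1$.
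\begin{enumerate}
\item[(i)] $|z_j|+\|z_j\|_X\le C$, and the $z_j$ are uniformly equicontinuous on $1/R\le x\le R$.
\item[(ii)] $\int_0^RH'\|S_j(x)\|_m\,dx\to0$.
\item[(iii)] $\partial_tz_j\to0$ in $L^2(J\times(0,R))$ and $Dz_j\to0$ in $L^2(J\times(1/R,R))$, uniformly over unit intervals $J\subset I_j$.
\item[(iv)] $\limsup_j\big(\|\int_0^RH'z_j\,dx\|_m+\|\nabla z_j(R)\|_*\big)\le\delta(R)$, where $\delta(R)\to0$ as $R\to\infty$.
\end{enumerate}
Then
\be
\|z_j(x)\|_m\to0\ \hbox{ locally uniformly for }x\ge1,\qquad \int_1^2\|\partial_xz_j(x)\|_*\,dx\to0. \label{local}
\ee

To prove this, restrict the $z_j$ to unit time intervals. By (i) and (iii), any limit of such restrictions is a constant multiple of $H'$, and by (iv) the constant is zero. So $z_j\to0$ uniformly on $1/R\le x\le R$. We may therefore cut $z_j$ off smoothly within unit distance of the ends of $I_j$. The discarded part satisfies (\ref{local}), and the new source satisfies (ii) with $\|\cdot\|_*$ in place of $\|\cdot\|_m$.

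We drop the index and write $z=z^l+z^h$, where $z^l=\omega\rho(\omega\,\cdot)*_tz$. Here $\hat\rho$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$.

At high frequencies, $\partial_t$ is inverted by a kernel in $L^1\cap L^\infty$. Thus $\|z^h\|_m\le C_\omega\|z_t^h\|_*$. Integrate
\be
(\partial_t\mp\partial_x)(z_t\pm z_x)=\Box z \label{rays}
\ee
along null rays from $x$ to $R$. This gives
\[
\|\nabla z^h(x)\|_*\le C\|\nabla z(R)\|_*+C_\omega\int_x^R\big(|U|\,\|\nabla z^h\|_*+\|S\|_*\big)dy .
\]
Since $U\in L^1(1,\infty)$, Gronwall's inequality bounds the left side by $C_\omega\delta(R)+o(1)$ for $1\le x\le R$. Letting $R\to\infty$ proves (\ref{local}) for $z^h$, for every fixed $\omega$.

At low frequencies we use $(H'Dz^l)_x=H'(z^l_{tt}-S^l)$. The limit of $H'Dz^l$ at $x=0$ vanishes, since otherwise $z^l$ would be unbounded. Two integrations give
\be
H'(x)z^l(x)=c(t)H'(x)^2-\int_x^R\frac{H'(x)^2}{H'(y)^2}\Big(\int_0^yH'(z^l_{tt}-S^l)\Big)dy, \label{low}
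\ee
where $c=z^l(R)/H'(R)$. The ratio in the integral is at most $C_R$, because $H'$ increases near zero. Bernstein's inequalities give $\|z^l_{tt}\|_m\le C\omega^2\|z^l\|_m$ and $\|S^l\|_m\le C_\omega\|S\|_*$.

Hence $Z=\sup_{x\le R}H'\|z^l\|_m$ obeys $Z\le C_R+C_R\omega^2Z+o(1)$. For small $\omega$ we get $Z\le C_R$, and the last term of (\ref{low}) has $L^m$ norm at most $C_R\omega^2+o(1)$. Integrating (\ref{low}) over $(0,R)$ and using (iv), we find
\[
\|c\|_m\le C\delta(R)+C_R\omega^2+o(1).
\]
By (\ref{low}) and its derivative, the same bound holds for $\|z^l\|_m+\|z^l_x\|_m$ on $[1,R]$. Now let $j\to\infty$, then $\omega\to0$, then $R\to\infty$. This proves (\ref{local}).

\subsection{The linear radiation}

The linear solution conserves $E_0=\int(v_t^2+(Dv)^2)>0$, and $\int H'v=0$ at all times. We first show that $\|v\|_X<\infty$ on $t\ge0$.

If not, let $z_j$ be $v$ on $[0,T_j]$ divided by its $X$ norm, where $T_j\to\infty$. The energy of $z_j$ tends to zero, which gives (iii). Condition (ii) is trivial, and (i) follows from (\ref{box}) with $\gamma=W'(H)z_j$. Orthogonality gives $\|\int_0^RH'z_j\|_m\le1-H(R)$. Finally, we integrate (\ref{rays}) from $x=R$ to the right, until the rays reach $t=0$ or $t=T_j$. At their end points the $L^2$ norm of $\nabla z_j$ is at most $o(1)+CR^{-1/2}$, since $H''/H'=O(1/x)$. The source contributes at most $C\int_R^\infty|U|$ in $L^m$. So (iv) holds, and (\ref{local}) follows.

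On the other hand,
\be
\chi(t)\chi(x)v=\cK\Big[S_0-\chi(t)\big(\chi(x)(U-U_0)v+2\chi'(x)v_x+\chi''(x)v\big)\Big], \label{vrep}
\ee
where $S_0$ is bounded and compactly supported. By (\ref{U}), (\ref{K2}), (\ref{local}) and dominated convergence, $\|z_j\|_X\to0$. This contradicts the normalization.

Thus $\|v\|_X<\infty$, and $v$ is bounded by (\ref{box}). The integration along rays also bounds $\|v_x(x)\|_*$ for $x\ge1$. Uniform continuity gives $v(t,x)\to0$ as $t\to\infty$ for $x\ge1$. The same holds for all $x>0$, by uniqueness in the $x$ direction applied to limits of time translates.

For $t>R_0$, equation (\ref{rays}) gives
\be
(v_t+v_x)(t,x)=-\int_x^{x+t}U(y)\,v(t+x-y,y)\,dy . \label{in}
\ee
Since $v=0$ for $s\le-R_0$, this is $O(x^{-2})$ for bounded $s$. Hence $v(s+x,x)$ converges locally uniformly to a function $F(s)$, and
\be
(v_t-v_x)(t,x)=2F'(t-x)+\int_x^\infty U(y)\,v(t-x+y,y)\,dy. \label{out}
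\ee
Fix $x_1>0$. The integrals in (\ref{in}) and (\ref{out}), and the function $vH''/H'$, are $O(1/x)$ on $x\ge x_1$ and tend to zero pointwise as $t\to\infty$. So the energy in $x\ge x_1$ tends to $2\int F'^2$.

The energy in $x<x_1$ is $O(x_1)$, uniformly in time. Indeed $v_t$ and $v_{tt}$ are solutions of the same kind as $v$, hence bounded, and $H'Dv=\int_0^xH'v_{tt}$. We conclude that
\be
E_0=2\int F'^2 . \label{complete}
\ee
In particular $F\ne0$.

We also have
\be
v(\cdot+x,x)\to F\quad\hbox{in }L^m, \label{Lm}
\ee
so that $0<\mu<\infty$. For this it suffices to show that the part of $v$ in $s\ge s_1$ has small $X$ norm when $s_1$ is large. By (\ref{K2}), we may approximate the source in (\ref{vrep}) by a bounded one with compact support. For such a source, the region $s\ge s_1$ involves only $\zeta\le-cs_1$. The proof of (\ref{K1}) then supplies the small factor $\int_{\zeta\le-cs_1}|\kappa|$.

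\subsection{The nonlinear solution near the core}

Fix $\tau<\tau'<\tau_*$, and put $C_0=1+\sqrt{E_0}+\|v\|_X+\|\Theta\|_Y$, with the last norm taken on $[0,\tau']$. Let $B=\phi_x-W(\phi)$ be the defect in the Bogomolny equation. We assume that on $[0,T]$, where $T\le\tau L$ and $T<T_\ep$,
\be
\phi\ge-\tfrac12,\qquad \int(\phi_t^2+B^2)\,dx\le C_0^2\ep^2,\qquad \|w\|_X\le C_0\ep. \label{boot}
\ee
The remainder $w$ is defined below. We will improve all three bounds. Limits are taken along an arbitrary sequence $\ep\to0$, with arbitrary choices of $\phi$ and $T$. We write $\ep_2=\ep^2|\ln\ep|^{2n}$ and note that
\be
\ep^{m-1}L\to0,\qquad \ep_2L^{1/m}=o(\ep). \label{small}
\ee

\paragraph{The position of the kink.}
Put $\eta=\ep^{4/5}$, $\cW_\ep(\phi)=\cW(\min(\phi,1-\eta))$ and $M_\ep=\cW(1-\eta)$. Define $\xi$ by
\be
M_\ep\,\xi(t)=\int\big[\cW_\ep(\phi(0,x))-\cW_\ep(\phi(t,x))\big]dx . \label{xi}
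\ee
Then
\[
M_\ep\dot\xi=-\int\phi_t\phi_x+\int\phi_tB+\int_{\phi\ge1-\eta}W(\phi)\phi_t=O(\ep^2).
\]
Here the first integral is conserved, and it is $O(\ep^2)$ because $\int H'f_1=0$. For the last integral we used
\be
\phi_x^2+W^2=B^2+2W\phi_x , \label{bog}
\ee
which gives $\int_{\phi\ge1-\eta}W^2\le\int B^2+2(\cW(1)-M_\ep)\le C\ep^2$.

We straighten the path by a conformal map. Define $b$ by $b(t-\xi(t))=\xi(t)$, with $b(s)=0$ for $s\le0$. For $x\ge\xi(t)$ put
\[
\tilde t=t+b(s),\qquad \tilde x=x-b(s),\qquad w=\phi-H(\tilde x).
\]
This map is the identity for $x\ge t$. It preserves null rays, and its Jacobian matrix is $1+O(\ep^2)$. The functions $w,v,H$ and the norms in time will refer to the new coordinates, on the region $0\le t\le T$. Energies will refer to slices of the original time. In the new coordinates,
\be
(\partial_{\tilde t}^2+\cL)w=S:=-\Omega V'(H+w)+V'(H)+V''(H)w,\qquad \Omega=(1+2b')^{-1}. \label{weq}
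\ee
The support of $w$ lies in $\tilde x\le CL$.

\paragraph{Pointwise bounds and energy.}
We have
\be
w_t=\phi_t+O(\ep^2)H',\qquad w_x=B+W(H+w)-W(H)+O(\ep^2)H'. \label{grad}
\ee
So (\ref{box}) applies to $w/\ep$ in the coordinates $(t,\tilde x)$. It gives $|w|\le C\ep$ and condition (i).

Integrating (\ref{bog}) over $x\le\xi$ now gives $\int_{-\infty}^\xi(\phi_x^2+W^2)\le C\ep_2$. Hence $\phi\le o(1)$ there. Since $\cW\le CW^2$ for $\phi\le\frac12$,
\be
\int_{-\infty}^{\xi}\cW(\phi)\,dx\le C\ep_2. \label{left}
\ee
The set where $\phi>1$ carries potential energy $O(\ep^nL)=o(\ep^2)$. Conservation of energy therefore reads
\be
\int(\phi_t^2+B^2)+2\int_{\phi<0}V(\phi)=\ep^2E_0+o(\ep^2). \label{energy}
\ee
Both terms on the left are nonnegative, and $B=\phi_x$ where $\phi<0$. Thus $\int_{\phi<0}\sqrt V|\phi_x|\le C\ep^2$, and $\phi\ge-o(1)$. This improves the first two bounds in (\ref{boot}). It also shows that $\phi-H(x-\xi)\to0$ uniformly.

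The source in (\ref{weq}) satisfies
\be
H'|S|\le C\ep_2. \label{edge}
\ee
Where $H\ge2\sup|w|$ and $H\ge\ep$, this follows from Taylor's formula and the bound $|V'''(u)|\le Cu^{-1}(1+|\ln u|)^{n-1}$. Elsewhere $H\le C\ep$, and we estimate each term of $S$ separately, using $H'\le CH|\ln H|^{n/2}$. For $\tilde x\ge1$ we also have, in the new coordinates,
\be
|\Box w|\le C(\tilde x^{-2}+\ep^{m-1})|w|+C\ep^2\tilde x^{-2-a},\qquad
|W(H+w)-W(H)|\le C\Big(\frac\ep{\tilde x}+\ep^{n/2}\Big). \label{far}
\ee

\paragraph{The energy leaves with the pulse.}
On a bounded time interval, any limit of $w/\ep$ is a bounded solution of the linear equation on $x>0$. It has bounded support and the data of $v$. Essential self-adjointness of $\cL$ identifies it with $v$. So $w/\ep\to v$ locally uniformly. Moreover $(\phi_t,B)/\ep\to(v_t,Dv)$ weakly in space-time $L^2$, and (\ref{energy}) makes this convergence strong.

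Now take any times $t_\ep\le T$ with $t_\ep\to\infty$. By (\ref{rays}), (\ref{small}) and (\ref{far}), the quantity $(w_t-w_x)/\ep$ changes by $O(1/R)+o(1)$ between $r=R$ and $t=t_\ep$, in $L^2$ of any bounded range of $s$. On $r=R$ it converges, as a distribution in $s$, to $v_t-v_x=2F'+O(1/R)$. Using (\ref{grad}) and letting $R\to\infty$, we obtain
\[
\ep^{-1}(\phi_t-B)(t_\ep,t_\ep-s)\rightharpoonup2F'(s).
\]
Since $\phi_t^2+B^2\ge\frac12(\phi_t-B)^2$, equation (\ref{complete}) shows that bounded values of $s$ account for all the energy in (\ref{energy}). Therefore
\be
\int_{t_\ep-x\ge s_\ep}(\phi_t^2+B^2)(t_\ep,x)\,dx=o(\ep^2)\qquad\hbox{whenever }t_\ep,s_\ep\to\infty. \label{rest}
\ee

\paragraph{The core stays linear.}
We claim that
\be
w/\ep-v\ \hbox{ satisfies (\ref{local}) on the whole region }0\le t\le T. \label{core}
\ee
We know this on bounded time intervals, and hence on $\tilde t\le t_\ep+3$ for some slowly growing $t_\ep\to\infty$. On $\tilde t\ge t_\ep$ the norms of $v$ in (\ref{local}) tend to zero, by section 4.3. If the region extends further, it remains to apply section 4.2 to $w/\ep$ on $\tilde t\ge t_\ep$, $\tilde x<1/\ep$. The top of this region is horizontal up to a sliver of thickness $O(\ep)$. That sliver is negligible by $|w|\le C\ep$ and (\ref{grad}).

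Condition (i) was shown above. Condition (ii) follows from (\ref{edge}) and (\ref{small}), and (iii) from (\ref{grad}) and (\ref{rest}).

For the gradient in (iv), we integrate (\ref{rays}) from $\tilde x=R$ to the right. Incoming rays reach $t=0$ outside the support of the data. Outgoing rays reach $t=T$ with $s\ge t_\ep/2$. There the $L^2$ norm of $\nabla w$ is at most $C\ep R^{-1/2}+o(\ep)$, by (\ref{grad}), (\ref{far}) and (\ref{rest}). The source contributes at most $C\ep/R+o(\ep)$ in $L^m$, by (\ref{far}) and (\ref{small}).

For the other part of (iv), the definition (\ref{xi}) and $\int H'f_0=0$ give
\[
\int\big[\cW_\ep(\phi)-\cW_\ep(H(x-\xi))\big]dx=O(\ep^2).
\]
The part $x<\xi$ is bounded by (\ref{left}). On $x>\xi$ we may replace $H(x-\xi)$ by $H(\tilde x)$ at a cost $O(\ep^2)$, because $M_\ep-\cW_\ep(H)$ is bounded in $L^1(0,\infty)$. The integrand is then $H'w+O(\ep_2)$ for $\tilde x\le R$. For $\tilde x\ge R$ its modulus is at most $CH'|w|$, because $|w|\ll\eta$. Thus, on each original slice,
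\[
\Big|\int_0^RH'w\,d\tilde x\Big|\le C_R\ep_2+C\int_R^\infty H'|w|\,d\tilde x .
\]
Passing to the slice of constant $\tilde t$ through $(t,\xi(t))$ changes the left side by at most $C_R\ep^3$. The right side has $L^m$ norm at most $o(\ep)+C\ep R^{-a}$. This proves (iv), and with it (\ref{core}).

\subsection{Convergence to the wake and the blow-up time}

We now drop the tildes. Taylor expansion of $g$ gives, for $x\ge1$,
\[
|S-N_0(x,w)|\le C\ep\,(x^{-2}|w|+|w|^m)+C\ep^2x^{-2-a}.
\]
By (\ref{K2}) and (\ref{K3}), $\cK$ maps this error to a function with $Y$ norm $O(\ep^2\ln L+\ep^2L^{1/m})=o(\ep)$. The difference $z=w-\ep v$ has zero data, so
\[
\chi z=\cK\big[\chi S-\chi(U-U_0)z-2\chi'z_x-\chi''z\big].
\]
The last three terms contribute $o(\ep)$, by (\ref{U}), (\ref{K2}) and (\ref{core}). Replacing $\chi N_0(x,w)$ by $N_0(x,\chi w)$ costs $O(\ep^2)$.

Rescale by $w_L=L^a(\chi w)(Lt,Lx)$ and $v_L=L^{1/m}(\chi v)(Lt,Lx)$. Both are bounded in $Y$, and the rescaled region lies in $t\le\tau'$. We have shown that
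\be
w_L=v_L+\cK[N_0(x,w_L)]+o(1)\quad\hbox{in }Y. \label{resc}
\ee

Next we show that
\be
\cK[N_0(x,v_L+\Theta)]\to\cK[N_0(x,\Theta)+\mu\,\delta(t-x)]=\Theta\quad\hbox{in }Y. \label{conc}
\ee
Fix a source point $y>0$. By (\ref{Lm}), $v_L(\cdot,y)^i\to0$ in $L^1(0,\tau')$ for $1\le i<m$. Up to $o(1)$ in $L^1$, the function $v_L(\cdot,y)^m$ is an approximate identity of mass $\mu$ at $t=y$. As $x$ ranges over a bounded set, the kernels $K(\cdot,x,y)$ form a precompact subset of $L^m$, since they depend continuously on $x$ and tend to zero with $x$. As $\Theta$ is bounded, the contribution of each $y$ to (\ref{conc}) converges, uniformly in $x$. The integrand of (\ref{K3}) provides an integrable majorant, and (\ref{conc}) follows.

By (\ref{resc}) and (\ref{conc}), the error $e=w_L-v_L-\Theta$ satisfies
\[
e=\cK\big[N_0(x,v_L+\Theta+e)-N_0(x,v_L+\Theta)\big]+o(1).
\]
Let $d(t)$ be its $Y$ norm up to time $t$. Splitting the source at time $t$ and using (\ref{K3}), we get
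\[
d(t+h)\le C\,d(t)+Ch^{\min(1,\nu)}d(t+h)+o(1).
\]
For a small fixed $h$, finitely many steps give
\be
\|w_L-v_L-\Theta\|_Y\to0. \label{conv}
\ee
Together with (\ref{core}), this yields $\|w\|_X\le(\|v\|_X+\|\Theta\|_Y+o(1))\ep$, which improves the last bound in (\ref{boot}). The quantities in (\ref{boot}) are continuous in $T$, and $\phi$ is bounded while these bounds hold. So the solution exists up to $\tau L$ and stays uniformly close to $H(x-\xi)$. Hence
\be
\liminf T_\ep/L\ge\tau_*. \label{lower}
\ee

For the upper bound we return to the original coordinates. Since $v_L\to0$ in measure, (\ref{conv}) gives
\[
L^a\big(\phi(Lt,Lx)-1\big)\to\Psi(t,x)\quad\hbox{locally in measure on }0<x<t<\tau_*.
\]
For every $t<\tau_*$ and $\sigma>0$, condition (\ref{half}) holds with $t_0=tL$ and $x_1=\sigma L$ when $\ep$ is small. Suppose that $T_\ep>(\tau+\delta)L$ along a sequence, where $\tau<\tau_*$. Apply (\ref{crit}) at the level $\Lambda L^{-a}$, on intervals of length $\delta L$ covering $[\sigma L,tL]$. Letting $\ep\to0$ and then $\sigma\to0$, we obtain
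\be
\big|\{0<x<t:\Psi(t,x)>\Lambda\}\big|\le C(1+t/\delta)\,\delta^{-1}\Lambda^{1-m}. \label{last}
\ee
This holds for almost every $t<\tau$ by Fatou's lemma, and for every $t<\tau$ by continuity of $\Psi$.

If $\tau_*$ were infinite, (\ref{lower}) would allow $\delta\to\infty$, and so $\Psi\le0$ everywhere. But $\Psi=\psi_0+\mu t/2$ is positive on the front for large $t$. Hence $\tau_n<\infty$. If $T_\ep\ge(\tau_*+\delta)L$ along a sequence, then (\ref{last}) gives (\ref{weak}), which is impossible. Therefore $T_\ep/L\to\tau_*$, and (\ref{main}) is proved.

For $n=3$ and a perturbation released from rest, the dependence on the data is explicit. The function $\int_0^tv\,dt'$ solves the linear equation with data $(0,f_0)$, and the derivative of its radiation profile is $F$. So (\ref{complete}) gives $\int F^2=\frac12\int f_0^2$, and
\be
T_\ep=(\tau_3+o(1))\Big(\tfrac12\int(\phi(0,x)-H(x))^2\,dx\Big)^{-1/3}.
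\ee

\section{Conclusions}

The kinks of \cite{JV} have no tachyon, but they are metastable. No compactly supported perturbation that touches them exists for all time. For the small perturbations of section 4, all the excess energy leaves the core, to leading order, as an outgoing pulse. The even power $\psi^{n-1}$ in the force turns that pulse into a source of one sign. The resulting wake carries the field past the inflection point, and the solution blows up at the time (\ref{main}).

This decay is universal. The wake depends on the perturbation only through the number $\int F^{n-1}$, and only by a change of scale. The exponent agrees with Zhou's for data of mean zero, while the constant is fixed by equation (\ref{wake}), which retains the tail of the kink.

We have characterized $\tau_n$ as the blow-up time of that equation, but have not found it in closed form. Our lifetime formula assumes orthogonality to the Goldstone mode, so that the kink is neither shifted nor boosted at first order. For even $n$ the force changes sign at $\phi=1$, and our blow-up argument does not apply.

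\end{document}
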